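\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QB}{\overline{\mathbb{Q}}}
\newcommand{\KB}{\overline{K}}
\newcommand{\Line}{\mathbb{P}^1}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\br}{Br}

\title{Belyi Maps with Prescribed Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the values of a Belyi map can be prescribed away from its branch locus. There is a set $\Lambda$ of algebraic numbers, dense in $\CC$, such that for every curve $C$ over $\QB$ and all disjoint finite sets $S,T\subset C(\QB)$, every function $T\to\Lambda$ extends to a Belyi map ramified on $S$. This strengthens a theorem of Scherr and Zieve. We also prove that the values of Belyi maps satisfy weak approximation, and that a single Belyi map can send all points of bounded degree outside $S$ away from $\{0,1,\infty\}$.
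\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth, projective, geometrically irreducible curve over a number field $K\subset\CC$. Belyi \cite{Belyi} proved that there is a finite morphism $\varphi\colon C\to\Line$ whose branch locus $\br(\varphi)$ is $\{0,1,\infty\}$. Such a morphism is called a \textit{Belyi map}. Applications often call for a Belyi map which behaves in a given way at given points, and Mochizuki \cite[Thm.~2.5]{Mochizuki} showed that one finite set can be sent into $\{0,1,\infty\}$ while another is kept out.

Call a subset of $C(\KB)$ \textit{stable} if it is preserved by $\gal(\KB/K)$. Scherr and Zieve \cite[Thm.~1.1]{SZ} sharpened Mochizuki's result as follows: for disjoint finite stable sets $S$ and $T$, some Belyi map $\varphi$ over $K$ is ramified at every point of $S$ and satisfies $\varphi(T)\cap\{0,1,\infty\}=\emptyset$. Recently Buonerba \cite[Thms.~A and B]{Buonerba} constructed Belyi maps with prescribed ramification indices on $S$ and bounded indices elsewhere.

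None of these results specifies where the points of $T$ are sent. Belyi maps are rigid, so their values cannot be adjusted by deforming the map. Our main result says that the values can nevertheless be prescribed exactly. We call a function on a stable set \textit{equivariant} if it commutes with $\gal(\KB/K)$, as the restriction of any morphism over $K$ must.

\begin{thm}\label{exact}
There is a $\gal(\QB/\QQ)$-stable set $\Lambda\subset\QB\setminus\{0,1\}$, dense in\/ $\CC$ and containing $-1$, with the following property. Let $C$ be a curve over a number field $K$, let $S,T\subset C(\KB)$ be disjoint finite stable sets, and let $F\colon T\to\Lambda$ be equivariant. Then there is a finite morphism $\varphi\colon C\to\Line$ over $K$ such that
\begin{itemize}
\item $\br(\varphi)=\{0,1,\infty\}$
\item every point of $S$ is a ramification point of $\varphi$
\item $\varphi(t)=F(t)$ for all $t\in T$.
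\end{itemize}
\end{thm}

The case $F=-1$ already contains the theorem of Scherr and Zieve. Over $\QB$ there is no condition on $F\colon T\to\Lambda$, since $F$ becomes equivariant when $K$ is enlarged.

One would like to take $\Lambda=\QB\setminus\{0,1\}$. We can neither prove nor disprove that this is possible. The problem is open to us even for a single point on $\Line$, where it bears on Petrov's discussion of base points for the fundamental group of $\Line\setminus\{0,1,\infty\}$ \cite{Petrov}. The set $\Lambda$ that we construct lies in $\QQ(\mu_{3^\infty})$, and $-1$ is its only rational element. Our second result shows that there is no local obstruction to prescribing arbitrary values over $K$.

\begin{thm}\label{approx}
Let $C$ be a curve over a number field $K$, let $S,T\subset C(\KB)$ be disjoint finite stable sets, and let $F\colon T\to\KB$ be equivariant. Let $W$ be a finite set of absolute values on $\KB$, each archimedean or $p$-adic, and let $\eta>0$. Then there is a Belyi map $\varphi$ over $K$ such that
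\begin{itemize}
\item every point of $S$ is a ramification point of $\varphi$
\item $\varphi(T)\cap\{0,1,\infty\}=\emptyset$
\item $\abs{\varphi(t)-F(t)}_w<\eta$ for all $t\in T$ and $w\in W$.
\end{itemize}
\end{thm}

DeMarco, Koch and McMullen \cite[Thm.~1.3]{DKM} proved an approximate interpolation theorem for postcritically finite maps over $\CC$. In their result the given points are allowed to move, and there may be more than three branch points.

Our last result replaces the finite set $T$ by an infinite one.

\begin{thm}\label{local}
Let $C$ be a curve over a number field $K$, and let $L$ be a finite extension of a nonarchimedean completion of $K$. Let $S\subset C(\KB)$ be finite and stable, and let $e\colon S\to\Z_{>0}$ be constant on Galois orbits. Then there is a Belyi map $\varphi$ over $K$ such that
\begin{itemize}
\item $\varphi$ has a zero of order $e(s)$ at each $s\in S$
\item $\varphi(C(L)\setminus S)\cap\{0,1,\infty\}=\emptyset$.
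\end{itemize}
In particular, for any $d$ we may require that all points of $\varphi^{-1}(\{0,1,\infty\})$ outside $S$ have degree greater than $d$ over $K$.
\end{thm}

The first condition by itself follows from \cite{Buonerba}. The second should be compared with \cite[Cor.~3.2]{Mochizuki}, on Belyi maps which are unramified near a given finite set.

As in \cite{Belyi,Mochizuki,SZ}, the map in Theorem~\ref{exact} is a composition of three maps. The new feature is that the points of $T$ are sent to roots of unity, where they stay while the branch points are being removed. For $N\ge1$ put
\[
\Theta_N:=\{z:z^N=-1\}\qquad\text{and}\qquad Z_N:=\{0,\infty\}\cup\{z:z^N=1\}.
\]
The construction has the following shape:
\[
\xymatrix{C\ar[d]^{\varphi_1} & T\ar[d] & S\ar[d]\\
\Line\ar[d]^{\varphi_2} & \Theta_N\ar@{=}[d] & B\supseteq\varphi_1(S)\cup\br(\varphi_1)\ar[d]\\
\Line\ar[d]^{\varphi_3} & \Theta_N\ar[d] & Z_N\supseteq\varphi_2(B)\cup\br(\varphi_2)\ar[d]\\
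\Line & \Lambda & \{0,1,\infty\}}
\]
In Section~2 we find $\varphi_1$ such that $B$ is $p$-adically very close to $1$. In Section~3 we use this to run a version of Belyi's algorithm in which every map is $x$ times a high power. The result lifts through $z\mapsto z^N$ to give $\varphi_2$. The map $\varphi_3$ depends only on $N$, and is built in Section~4. The last two sections deduce Theorems~\ref{approx} and~\ref{local} from the same construction.

We design maps through their logarithmic derivatives, a method from Belyi's second proof \cite{Belyi2} which is also used in \cite[Prop.~3.3]{SZ}. The idea of lowering degrees by forcing critical points to be rational appears in \cite[Thm.~4.4]{BT} and \cite[Lemma~1.2]{Buonerba}. Latt\`es maps, which we use in Section~5, serve to move marked points in \cite{Buonerba,DKM} as well.

\section{Reduction to $\Line$}

In this section we perturb a given function on $C$ so that its branch points gather $p$-adically at $1$, while their number stays bounded.

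For a finite morphism $f$ and a finite set $B$, write $f[B]:=f(B)\cup\br(f)$, so that $(g\circ f)[B]=g[f[B]]$. For a finite place $w$ of $K$ above $p$, fix an algebraic closure $\KB_w\supset\KB$ of the completion, with valuation $v_w$ normalized by $v_w(p)=1$. We will often use the inequality
\begin{equation}\label{power}
v_w(u^n-1)\ge v_w(u-1)+v_w(n)\qquad\text{for }n\in\Z\text{ and }v_w(u-1)\ge1.
\end{equation}
We will also use freely the approximation theorem for the valuations of $K(C)$. For instance, any equivariant $\KB$-valued function on a finite stable set extends to a nonconstant element of $K(C)$ which is unramified on that set.

Fix the following data:
\begin{itemize}
\item an integer $N\ge1$, and a finite set $\Sigma$ of primes containing those which divide $2N$; we put $P:=\prod_{p\in\Sigma}p$
\item a nonconstant $h\in K(C)$, and disjoint finite stable sets $S,X\subset C(\KB)$ with $h(X)\subseteq\Theta_N$
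\item for each place $w$ above $\Sigma$, a compact set $E_w\subset C(\KB_w)$ on which $v_w(h^N+1)\ge3$, and which contains no point of $S$ and no critical point of $h$ outside $X$.
\end{itemize}
Any of $S$, $X$ and $E_w$ may be empty. For $B\subset\Line(\QB)$ and $k\ge1$, a \textit{$(B,k)$-modification} of $h$ is a nonconstant $f\in K(C)$ such that
\begin{enumerate}
\item $f$ and $h$ have the same value and the same ramification index at each point of $X$
\item every point of $S$ is a critical point of $f$, and $f$ maps each of its critical points outside $X$ into $B$
\item $v_w(f-h)\ge v_w(h^N+1)+k$ on $E_w$ for each $w$.
\end{enumerate}

\begin{prop}\label{cluster}
There is an integer $d$ such that, for every $\ell\ge1$, the function $h$ has a $(B,\ell)$-modification for some $\gal(\QB/\QQ)$-stable set $B\subset\QB$ satisfying
\begin{itemize}
\item $\#B\le d$
\item $v_p(\gamma-1)\ge\ell$ for all $\gamma\in B$ and $p\in\Sigma$.
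\end{itemize}
\end{prop}

\begin{proof}
Let $S'$ consist of $S$, the poles of $h$, and the critical points of $h$ outside $X$. This nonempty stable set is disjoint from $X$ and from each $E_w$. By Riemann--Roch there is a $Q\in K(C)$ which vanishes on $X$ and whose set of poles is $S'$. After raising $Q$ to a power and multiplying it by a power of $P$, we may assume that $v_w(Q)\ge0$ on each $E_w$, and that
\[
R:=1+(h^N+1)Q
\]
has a pole at every point of $S'$. Let $A$ be the set of zeros and poles of $R$. With $g_C$ the genus of $C$, put
\[
d:=2+[K:\QQ]\,(2g_C+\#A+2\deg h).
\]

Given $\ell$, choose distinct integers $c,c'\equiv1\pmod{P^\ell}$ outside $h(A\cup X)$, and put $r:=(h-c)/(h-c')$. Then $r$ has no zero or pole in $A\cup X$. Let $M:=P^j$ with $j$ large, and define $f$ by
\[
\frac{f-c}{f-c'}=rR^M.
\]
Writing $u:=R^M-1$, we find that
\[
f-h=-\frac{(h-c)(h-c')\,u}{(h-c)u+c'-c}.
\]
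At a point of $X$, the order of vanishing of $u$ exceeds the ramification index of $h$. This gives (1). By \eqref{power} we have $v_w(u)\ge v_w(h^N+1)+j$ on $E_w$, which gives (3) for large $j$. Each point of $S$ is a multiple pole of $rR^M$, and hence a critical point of $f$.

Let $\Xi$ be the set of critical points $\xi\notin X$ of $f$ with $f(\xi)\notin\{c,c'\}$. At such a point both $r$ and $R$ are finite and nonzero, and $dr/r+M\,dR/R$ vanishes. This differential has at most $\#A+2\deg h$ poles, all simple, so $\#\Xi\le2g_C+\#A+2\deg h$. Let $B$ consist of $c$, $c'$ and the conjugates over $\QQ$ of the elements of $f(\Xi)$. Then $\#B\le d$ and (2) holds.

It remains to locate $f(\Xi)$. Consider the function $G:=(dr/r)/(dR/R)$, which does not depend on $j$. Outside $A$, the differential $dR/R$ is regular, and $dr/r$ can vanish only on $X$, where $dR/R$ vanishes to higher order. It follows that the set of zeros of $G$ is exactly $A$, and that $G=-M$ on $\Xi$.

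Fix $w$ above $\Sigma$ and let $j\to\infty$. The fibers of a finite morphism vary continuously, so the points of $\Xi$ approach $G^{-1}(0)=A$ in $C(\KB_w)$. Thus for $\xi\in\Xi$ the numbers $v_w(r(\xi))$ stay bounded, while eventually $\abs{v_w(R(\xi))}\ge1$. Hence the values of $rR^M$ on $\Xi$ approach $\{0,\infty\}$, and those of $f$ approach $\{c,c'\}$. Since $\Xi$ is stable and there are finitely many $w$, the set $B$ is as required when $j$ is large.
\end{proof}

\section{Reduction to three branch points}

We now remove the set $B$ by means of maps which are $p$-adically close to the identity near $-1$. We keep $\Sigma$ and $P$ as above, and recall that $2\in\Sigma$.

Let $\cR$ be the group of all $R\in\QQ(x)^*$ such that, for each $p\in\Sigma$,
\begin{equation}\label{defR}
v_p(R(a)-1)\ge v_p(a+1)-2\quad\text{for all $a\in\QB_p$ with }v_p(a+1)\ge3.
\end{equation}
In particular $R(-1)=1$. For $k\ge2$ put
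\[
\cM_k:=\{xR(x)^{P^k}:R\in\cR\},
\]
so that $\cM_{k+1}\subseteq\cM_k$. If $\psi\in\cM_k$ and $a$ is as in \eqref{defR}, then \eqref{power} gives $v_p(\psi(a)+1)\ge v_p(a+1)$. Hence $R\circ\psi\in\cR$ for all $R\in\cR$, and so $\cM_k$ is closed under composition.

Every $\psi\in\cM_k$ fixes $-1$. It has odd order at $0$ and at $\infty$, so it maps $\{0,\infty\}$ into itself. The operation $\psi\langle B\rangle:=\psi[B]\setminus\{0,\infty\}$ is therefore compatible with composition.

Let $G_{p,k}$ be the subgroup of $\QB_p^*$ generated by $p^{P^k}$ and the elements $u$ with $v_p(u-1)\ge k$. We say that $\gamma\in\QB^*$ is \textit{$k$-neat} if all its conjugates lie in $G_{p,k}$ for every $p\in\Sigma$. We say that $\gamma$ is \textit{$k$-good} if $\gamma^e$ is $k$-neat for some integer $e$ prime to $P$. The $k$-good numbers form a group.

\begin{prop}\label{core}
For all $d\ge1$ and $k\ge2$ there is an $\ell$ with the following property. If $B$ is a $\gal(\QB/\QQ)$-stable set of at most $d$ numbers, all $\ell$-good, then some $\psi\in\cM_k$ satisfies $\psi[B]\subseteq\{0,1,\infty\}$.
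\end{prop}

The proof uses two lemmas. Throughout, $d$ and $\Sigma$ are fixed and $\ell$ is large. The symbol $\ell'$ denotes an integer, not always the same one, which depends only on $\ell$, $d$ and $\Sigma$ and tends to infinity with $\ell$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $\alpha\in\QB^*$ has degree at most $d$, then $\alpha^{P^\ell}$ is $\ell'$-good.
\item[(b)] Suppose that
\[
\omega=\frac1x+\sum_i\frac{\epsilon_i}{x-\gamma_i}\in\QQ(x),
\]
where the $\gamma_i$ are distinct and $2$-good, and the $\epsilon_i\in\QQ^*$ satisfy $v_p(\epsilon_i)\ge j\ge2$ for all $p\in\Sigma$. Then some $\psi\in\cM_j$ satisfies $\psi'/\psi=e\omega$ for a positive integer $e$. We may take $e=1$ if the $\epsilon_i$ are integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$. For each $p\in\Sigma$ there are finitely many extensions $L/\QQ_p$ of degree at most $d$, and $G_{p,k}\cap L^*$ has finite index in $L^*$. For large $\ell$ all these indices divide $eP^\ell$ for some $e$ prime to $P$, and then $\alpha^{P^\ell}$ is $k$-good. This proves (a).

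For (b), note that a $2$-good number $\gamma$ satisfies $v_p(\gamma+1)<2$. Otherwise $-\gamma\in G_{p,2}$, and then $-1=(-\gamma)^e/\gamma^e\in G_{p,2}$ for some odd $e$, which is false. Thus, for $\gamma\in\{0,\gamma_1,\gamma_2,\dots\}$, the polynomial
\[
\frac{x-\gamma}{-1-\gamma}=1-\frac{x+1}{\gamma+1}
\]
satisfies the inequality in \eqref{defR}. Choose a positive $e\equiv1\pmod{P^j}$ such that every $e\epsilon_i$ is an integer, and put
\[
\psi:=x\,(-x)^{e-1}\prod_i\Bigl(\frac{x-\gamma_i}{-1-\gamma_i}\Bigr)^{e\epsilon_i}.
\]
Conjugate $\gamma_i$ have equal exponents, and $P^j$ divides $e-1$ and each $e\epsilon_i$. So $\psi\in\cM_j$.
\end{proof}

We say that the map $\psi$ in (b) is \textit{attached} to $\omega$. It sends each $\gamma_i$ to $0$ or $\infty$, and its other critical points in $\QB^*$ are the zeros of $\omega$.

Two neat numbers are close to one another if they have the same valuations. The next lemma arranges this.

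\begin{lemma}\label{equalize}
Let $b,c\in\QQ^*$ be distinct, where $c$ is $\ell$-good and $b$ is either $\ell$-good or $-1$. Then there are $\psi\in\cM_{\ell-1}$ and an $\ell'$-good $\tilde c\in\QQ^*$ such that $\psi\langle\{c\}\rangle=\{\tilde c\}$ and $v_p(\tilde c)=v_p(\psi(b))$ for all $p\in\Sigma$.
\end{lemma}

\begin{proof}
Put $m:=P^{\ell-1}$. For a nonzero multiple $n$ of $m$, consider
\[
\psi_n(x):=x\Bigl(\frac{1-c/x}{1+c}\Bigr)^n.
\]
The proof of Lemma~\ref{basic}(b) shows that $\psi_n\in\cM_{\ell-1}$. It sends $c$ to $0$ or $\infty$, and its only other critical point in $\QB^*$ is $(1-n)c$. A \textit{step} consists of replacing $b$ by $\psi_n(b)$ and $c$ by $\psi_n((1-n)c)$.

A step multiplies $c$ by $1-n$ and by the $m$-th power of a rational number. Both factors lie in the group of $\ell'$-good numbers, so $c$ remains $\ell'$-good however many steps are taken. It therefore suffices to find steps which bring the vector
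\[
\Delta:=(v_p(c/b))_{p\in\Sigma}\in P^\ell\Z^\Sigma
\]
to zero.

A step multiplies $c/b$ by
\[
(1-n)\Bigl(\frac{n}{(n-1)(1-c/b)}\Bigr)^n,
\]
so it adds $n(v_p(n)-v_p(1-c/b))$ to $\Delta_p$. We first take $n$ to be a large power of $P$. This makes every $\Delta_p$ positive and keeps $\Delta$ in $P^\ell\Z^\Sigma$. As long as every $\Delta_p$ is positive we have $b\ne c$, and a step adds to $\Delta$ the vector $D(n):=(n\,v_p(n))_{p\in\Sigma}$.

Now $D(-n)=-D(n)$, and $D(pm)-pD(m)$ is $pm$ times the standard basis vector indexed by $p$. Hence $-\Delta$ is a finite sum of vectors $D(n_i)$ with $0\ne n_i\in m\Z$. All entries of $D(n_i)$ are nonzero and have the sign of $n_i$. So if we take the steps with positive $n_i$ first, then all entries of $\Delta$ stay positive until the final step, after which $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
A \textit{move} replaces $B$ by $\psi\langle B\rangle$, where $\psi\in\cM_{\ell'}$ and $\psi\langle B\rangle$ consists of at most $\#B$ numbers, all $\ell'$-good. It suffices to reach a subset of $\{1\}$ in a number of moves bounded in terms of $d$. After each move we rename $\ell'$ as $\ell$.

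By Lemma~\ref{basic}(a), an element of $\cM_{\ell'}$ sends an $\ell'$-good number of degree at most $d$ to $0$, $\infty$ or an $\ell'$-good number. Also, the move $x^e$, with suitable $e\equiv1\pmod{P^\ell}$, makes all elements of $B$ be $\ell$-neat.

\emph{Making $B$ rational.} Assume that the elements of $B$ are $\ell$-neat, and let $\gamma_1,\dots,\gamma_s$ be the irrational ones, with $s>0$. Put $j:=\lfloor\ell/2\rfloor$ and $a_p:=p^{v_p(\gamma_1)}\in\QQ$. Choose $y\in\QQ$ with $v_p(y/a_p-1)=j$ for all $p\in\Sigma$. If $v_p(\gamma_i)\ne v_p(a_p)$ then $y/(y-\gamma_i)$ is $p$-integral. If $v_p(\gamma_i)=v_p(a_p)$ then
\[
v_p\Bigl(\frac y{y-\gamma_i}-\frac y{y-a_p}\Bigr)
=v_p\Bigl(\frac{y(\gamma_i-a_p)}{(y-\gamma_i)(y-a_p)}\Bigr)\ge\ell-2j\ge0.
\]
The second case occurs $r$ times, where $1\le r\le d$. So the rational number $\tau:=\sum_iy/(y-\gamma_i)$ satisfies $v_p(\tau)=v_p(r)-j\le d-j$. Let $\psi\in\cM_{j-d}$ be attached to
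\[
\omega:=\frac1x-\frac1\tau\sum_{i=1}^s\frac1{x-\gamma_i}.
\]
The function $\omega$ has at most $s$ zeros in $\QB$, and $y$ is one of them. Any zero $\xi$ satisfies $\sum_i\xi/(\xi-\gamma_i)=\tau$, so for each $p$ there is an $i$ with $v_p(1-\gamma_i/\xi)\ge j-d$. Since the zeros are permuted by $\gal(\QB/\QQ)$, they are $(j-d)$-neat and have degree at most $d$. Thus $\psi$ gives a move, after which $B$ has at most $s-1$ irrational elements. Repeating this, we arrive at $B\subset\QQ$.

\emph{Shrinking $B$.} Let $b,c$ be distinct elements of $B\subset\QQ$. Apply the move from Lemma~\ref{equalize}, and then a move $x^e$. Either $\#B$ has decreased, or $B$ now contains distinct $\ell$-neat numbers $b,c$ with $v_p(b/c-1)\ge\ell$ for all $p\in\Sigma$. In the latter case put $y:=(b+c)/2$ and $\delta:=(b-c)/(b+c)$. Then $v_p(\delta)\ge\ell-1$, and $y$ is $(\ell-1)$-neat. The map attached to
\[
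\frac1x+\frac{\delta(1-\delta)}{2(x-b)}-\frac{\delta(1+\delta)}{2(x-c)}
=\frac{(1-\delta^2)(x-y)^2}{x(x-b)(x-c)}
\]
removes $b$ and $c$, and introduces only the image of $y$. Repeating this, we arrive at $\#B\le1$.

\emph{The last point.} Suppose that $B=\{c\}$. Apply Lemma~\ref{equalize} with $b=-1$, and then a move $x^e$. Since $-1$ is fixed, we now have $v_p(c-1)\ge\ell$ for all $p\in\Sigma$. If $c=1$ we are done. Otherwise put $\epsilon:=(c-1)/(c+1)$, so that $v_p(\epsilon)\ge\ell-1$ and
\begin{equation}\label{last}
\frac1x+\frac\epsilon{x-c}-\frac\epsilon{x-1/c}=\frac{(x-1)^2}{x(x-c)(x-1/c)}.
\end{equation}
The attached map is $\psi=x^e\bigl((x-c)/(cx-1)\bigr)^{e\epsilon}$. Because $e\epsilon$ is even we have $\psi(1)=1$, and so $\psi\langle B\rangle=\{1\}$.
\end{proof}

Combining this with the previous section gives the statement from which all three theorems follow.

\begin{prop}\label{master}
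For any data as in Section~2 and any $k\ge1$, the function $h$ has a $(Z_N,k)$-modification.
\end{prop}

\begin{proof}
Take $d$ from Proposition~\ref{cluster}, and choose $k_1$ such that $NP^{k+2}$ divides $P^{k_1}$. Take $\ell\ge k$ from Proposition~\ref{core} for $d$ and $k_1$. Let $\varphi_1$ be a $(B,\ell)$-modification of $h$ as in Proposition~\ref{cluster}. The set $B'$ of $N$-th powers of elements of $B$ consists of $\ell$-good numbers. So some $\psi=xR(x)^{P^{k_1}}$ with $R\in\cR$ satisfies $\psi[B']\subseteq\{0,1,\infty\}$. Put
\[
\varphi_2(z):=z\,R(z^N)^{P^{k_1}/N}.
\]
The identity $\varphi_2(z)^N=\psi(z^N)$ shows that $\varphi_2[B]\subseteq Z_N$. Since $R(-1)=1$, the map $\varphi_2$ fixes each point of $\Theta_N$. It is unramified at these points, because $\Theta_N\cap Z_N=\emptyset$. Hence $\varphi_2\circ\varphi_1$ satisfies (1) and (2).

By \eqref{power} and \eqref{defR}, we have $v_w(\varphi_2(z)-z)\ge v_w(z^N+1)+k$ whenever $v_w(z^N+1)\ge3$. Condition (3) for $\varphi_1$ implies that $v_w(\varphi_1^N+1)=v_w(h^N+1)$ on $E_w$. Therefore $\varphi_2\circ\varphi_1$ satisfies (3) as well.
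\end{proof}

\section{Exact values}

In this section we construct $\Lambda$ as the image of $\bigcup_i\Theta_{3^i}$ under a compatible sequence of maps. For a positive even integer $n$, put
\[
c_n:=\frac{1+n}{1-n}\qquad\text{and}\qquad\chi_n(x):=x\Bigl(\frac{x-c_n}{c_nx-1}\Bigr)^n.
\]
Since $(c_n-1)/(c_n+1)=n$, the identity \eqref{last} shows that
\begin{equation}\label{chi}
\chi_n[\{0,1,\infty,c_n,1/c_n\}]\subseteq\{0,1,\infty\}.
\end{equation}
The density of $\Lambda$ will come from the following lemma.

\begin{lemma}\label{orbit}
Let $N$ be odd and let $k\ge3$. Let $u\in\CC^*$ be such that $\abs u\ne1$ and $u/\overline u$ is not a root of unity, and let $U\subset\CC$ be open and nonempty. Then there is a nonconstant $g\in\QQ(z)$ such that
\begin{itemize}
\item $g$ fixes each point of\/ $\Theta_N$, and $g[Z_N]\subseteq Z_N$
\item $v_2(g(z)-z)\ge k$ for all $z\in\QB_2$ with $v_2(z+1)\ge3$
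\item $g(u)\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions with the first two properties form a semigroup $\Gamma$ under composition. Put $m:=2^kN$. By \eqref{power}, $\Gamma$ contains $z^e$ for every integer $e\equiv1\pmod m$. It also contains
\[
g_n(z):=z\Bigl(\frac{z^N-c_n}{c_nz^N-1}\Bigr)^{n/N}\qquad\text{for }n\in\{m,2m\}.
\]
Indeed, the first property follows from \eqref{chi} and $g_n(z)^N=\chi_n(z^N)$. For the second, the fraction in parentheses is $1+(1-c_n)(z^N+1)/(c_nz^N-1)$, where $v_2(1-c_n)>k$ and $v_2(c_nz^N-1)=1$.

The maps $g_m$ and $g_{2m}$ fix $0$, with multipliers
\[
\lambda_1=\Bigl(\frac{m+1}{m-1}\Bigr)^{m/N}>1\qquad\text{and}\qquad
\lambda_2=\Bigl(\frac{2m+1}{2m-1}\Bigr)^{2m/N}>1.
\]
The fractions are in lowest terms and have coprime numerators, so $\lambda_1$ and $\lambda_2$ are multiplicatively independent. By linearization at a repelling fixed point \cite[\S8]{Milnor}, there is a meromorphic function $\Pi$ on $\CC$ with $\Pi(0)=0$, $\Pi'(0)=1$ and $\Pi(\lambda_1z)=g_m(\Pi(z))$. Being nonconstant, it has dense image. Choose $z_0\ne0$ with $\Pi(z_0)\in U$.

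By the hypotheses on $u$, there are integers $e_i\equiv1\pmod m$ such that $u^{e_i}\to0$ and $(u/\abs u)^{e_i}\to z_0/\abs{z_0}$. Passing to a subsequence, we find integers $a_i\to\infty$ such that $\lambda_1^{a_i}u^{e_i}\to\rho z_0$ for some $\rho>0$. The numbers $\lambda_1^a\lambda_2^b$ with $a\in\Z$ and $b\in\Z_{\ge0}$ are dense in $\RR_{>0}$, so we may fix $a,b$ with $\Pi(\lambda_1^a\lambda_2^b\rho z_0)\in U$. Using the local inverse of $\Pi$ at $0$, we get
\[
g_m^{\circ(a_i+a)}\bigl(g_{2m}^{\circ b}(u^{e_i})\bigr)
=\Pi\Bigl(\lambda_1^{a_i+a}\,\Pi^{-1}\bigl(g_{2m}^{\circ b}(u^{e_i})\bigr)\Bigr)
\longrightarrow\Pi(\lambda_1^a\lambda_2^b\rho z_0).
\]
Thus some element of $\Gamma$ sends $u$ into $U$.
\end{proof}

If $N$ is a power of $3$, then $\Theta_{3N}\setminus\Theta_N$ consists of the negatives of the primitive $3N$-th roots of unity, so it is a single Galois orbit. We now choose the image of this orbit without disturbing $\Theta_N$.

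\begin{prop}\label{extend}
Let $N=3^i$ with $i\ge0$, and let $\theta\in\Theta_{3N}\setminus\Theta_N$. Let $\beta\in\QQ(z)$ be nonconstant, and let $U\subset\CC$ be open and nonempty. Then there is a nonconstant $f\in\QQ(z)$ such that
\begin{itemize}
\item $f$ fixes each point of\/ $\Theta_N$, and $f[Z_{3N}]\subseteq Z_N$
\item $\beta(f(\theta))$ lies in $U$ and generates the field\/ $\QQ(\theta)$.
\end{itemize}
\end{prop}

\begin{proof}
Put $L:=\QQ(\theta)$. Call $u\in L$ \textit{general} if $u\overline u\notin\{0,1\}$, the ratio $u/\overline u$ is not a root of unity, and $\beta(u)$ is finite and generates $L$. The field $L$ is not real and contains finitely many roots of unity. So $u$ is general precisely when a certain nonzero polynomial does not vanish at $(\sigma u)_{\sigma\in\gal(L/\QQ)}$. The tuples arising from $-1+8\Z[\theta]$ are Zariski dense, so this set contains a general element $u_0$. By continuity there is a $k\ge3$ such that $u\in L$ is general whenever
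\begin{equation}\label{near}
v_2(\sigma u-\sigma u_0)\ge k\quad\text{for all }\sigma\in\gal(L/\QQ).
\end{equation}

Choose $h\in\QQ(z)$ which is unramified on $\Theta_{3N}$, fixes each point of $\Theta_N$, and sends $\theta$ to $u_0$. Apply Proposition~\ref{master} to $\Line$ over $\QQ$, with
\[
\Sigma=\{2,3\},\quad X=\Theta_N,\quad S=Z_{3N},\quad E_2=\Theta_{3N}\setminus\Theta_N,\quad E_3=\emptyset.
\]
The resulting $(Z_N,k)$-modification $f_0$ has the first property required of $f$, and $u:=f_0(\theta)$ satisfies \eqref{near}. Let $g$ be given by Lemma~\ref{orbit} for $u$ and the open set $\beta^{-1}(U)\cap\CC$. Then $g(u)$ also satisfies \eqref{near}, so it is general. Hence $f:=g\circ f_0$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $U_0,U_1,\dots$ be nonempty open sets which form a base for the topology of $\CC$. Put $\beta_0:=z$. Define $\beta_{i+1}:=\beta_i\circ f$, where $f$ is given by Proposition~\ref{extend} for $N=3^i$, $\beta=\beta_i$ and $U=U_i$. By induction,
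\[
\beta_i[Z_{3^i}]\subseteq\{0,1,\infty\}.
\]
Since $\beta_{i+1}$ agrees with $\beta_i$ on $\Theta_{3^i}$, these maps define a function $\iota$ on $\bigcup_i\Theta_{3^i}$. It commutes with $\gal(\QB/\QQ)$, it fixes $-1$, and it satisfies $\QQ(\iota(\theta))=\QQ(\theta)$. Distinct Galois orbits in its domain generate distinct fields, so $\iota$ is injective and omits the values $0$ and $1$. Let $\Lambda$ be its image. This set meets every $U_i$, so it is dense.

Now let $C$, $S$, $T$ and $F$ be given. We may enlarge $S$ so that $\#S\ge3$. Choose $N=3^i$ with $F(T)\subseteq\iota(\Theta_N)$. The function $\iota^{-1}\circ F$ is equivariant, so it extends to a nonconstant $h\in K(C)$ which is unramified on $T$. Apply Proposition~\ref{master} with $X=T$ and all $E_w$ empty. This gives an $f\in K(C)$ which is ramified on $S$, agrees with $h$ on $T$, and has $\br(f)\subseteq Z_N$.

The map $\varphi:=\beta_i\circ f$ is ramified on $S$, agrees with $F$ on $T$, and has $\br(\varphi)\subseteq\{0,1,\infty\}$. By Riemann--Hurwitz, a map with at most two branch points has at most two critical points. Since $\#S\ge3$, we conclude that $\br(\varphi)=\{0,1,\infty\}$.
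\end{proof}

\begin{remark}
If all of $T$ is to be sent to one point, then many explicit values are available. For $a\ge1$ the polynomial $\beta=x^a(a+1-ax)$ satisfies $\beta[\{0,1,\infty\}]\subseteq\{0,1,\infty\}$ and $\beta(-1)=(-1)^a(2a+1)$. Composing with $\beta$ or $1-\beta$, we can achieve $\varphi(T)\subseteq\{b\}$ over $K$ for any integer $b\notin\{0,1\}$ which is congruent to $0$ or $1$ modulo $4$.
\end{remark}

\section{Approximate values}

In this section we prove Theorem~\ref{approx}. As before we may assume that $\#S\ge3$, so that a map which is ramified on $S$ has at least three branch points. Let $A$ be the ring of equivariant functions $T\to\KB$, which is a finite product of number fields. Let $V\subset A$ be the set of restrictions to $T$ of those Belyi maps over $K$ which satisfy the first two conditions of the theorem. We treat the finite places first.

\begin{prop}\label{finite}
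For every finite set $\Sigma$ of primes, $V$ is dense in $A_\Sigma:=\prod_{p\in\Sigma}A\otimes\QQ_p$.
\end{prop}

\begin{proof}
We may assume that $2\in\Sigma$. By weak approximation in $A$, it suffices to approximate an element $F\in A$ which omits the values $0$ and $1$. Let $n:=P^j$ with $j$ large, and put
\[
\mu_n(y):=\frac{y+c_n}{c_ny+1}\qquad\text{and}\qquad F_n:=\mu_n^{-1}\circ F=\frac{c_n-F}{c_nF-1}.
\]
As $j\to\infty$ we have $c_n\to1$ and $F_n\to-1$ in $A_\Sigma$. Hence
\[
\chi_n\circ\mu_n\circ F_n=F\cdot(-F_n)^n\longrightarrow F.
\]
Fix a large $j$, and extend $F_n$ to a nonconstant $h\in K(C)$ which is unramified on $T$. Let $f$ be a $(Z_1,k)$-modification of $h$, for $N=1$, $X=\emptyset$ and $E_w=T$. Since $\mu_n$ sends $0,1,\infty$ to $c_n,1,1/c_n$, it follows from \eqref{chi} that $\chi_n\circ\mu_n\circ f$ is a Belyi map which is ramified on $S$. As $k\to\infty$, its restriction to $T$ tends to $\chi_n\circ\mu_n\circ F_n$.
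\end{proof}

For the archimedean places we use the elliptic curve $\cE\colon y^2-y=x^3$. Its endomorphism ring is $\Z[\zeta]$, where $\zeta$ is a primitive cube root of unity acting by $(x,y)\mapsto(\zeta x,y)$. The function $y$ is the quotient by this action, and is branched over $\{0,1,\infty\}$. So multiplication by $n\ge1$ induces a map $\Phi_n\in\QQ(y)$ with $\Phi_n[\{0,1,\infty\}]\subseteq\{0,1,\infty\}$. Note that $y$ maps $\cE(\RR)$ homeomorphically onto $\Line(\RR)$.

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $\Sigma$ be a nonempty finite set of primes, and let $O\subset A_\Sigma$ and $O_\infty\subset A\otimes\RR$ be nonempty open sets. It suffices to find an element of $V$ which lies in both.

Let $\sigma$ run over the ring homomorphisms $A\to\QB$, and let $L$ be the number field generated by their images and $\zeta$. By Northcott's theorem, only finitely many torsion points of $\cE$ have $y$-coordinate in $L$. We shrink $O$ so that, for $s\in A\cap O$, no $\sigma(s)$ is such a coordinate. In particular no $\sigma(s)$ is $0$ or $1$.

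Choose distinct primes $q_\sigma\notin\Sigma$ which split completely in $L$. By Proposition~\ref{finite} there is an $s=\varphi|_T$ in $V\cap O$ such that
\[
v_{q_\sigma}(\sigma(s^2-s))=1\qquad\text{and}\qquad v_{q_\sigma}(\sigma'(s^2-s))=0\quad\text{for }\sigma'\ne\sigma.
\]
Choose points $Q_\sigma\in\cE(\QB)$ with $y(Q_\sigma)=\sigma(s)$, in such a way that $Q_{\overline\sigma}=\overline{Q_\sigma}$. None of them is torsion. An element of the inertia group at $q_\sigma$ fixes $L$, fixes $Q_{\sigma'}$ for $\sigma'\ne\sigma$, and sends $Q_\sigma$ to $[\zeta]Q_\sigma$. Applied to a relation $\sum_\sigma[a_\sigma]Q_\sigma=0$, it yields $[a_\sigma(\zeta-1)]Q_\sigma=0$. Hence the $Q_\sigma$ are linearly independent over $\Z[\zeta]$.

The tuple $Q:=(Q_\sigma)$ lies in the group $\mathcal G$ of all tuples $(Y_\sigma)$ in $\cE(\CC)$ with $Y_{\overline\sigma}=\overline{Y_\sigma}$. This group is a product of copies of $\cE(\RR)$ and $\cE(\CC)$, so it is a compact torus. Regard characters as taking values in the circle $\cE(\RR)$. The characters of $\cE(\RR)$ are the maps $[a]$ with $a\in\Z$. The characters $Y\mapsto[a]Y+[\overline a]\overline Y$ of $\cE(\CC)$, with $a\in\Z[\zeta]$, form a subgroup of rank two, and hence of finite index. So a nontrivial character of $\mathcal G$ which kills a nonzero multiple of $Q$ would give a relation among the $Q_\sigma$. By Kronecker's theorem, for every $m\ge1$ the points $[n]Q$ with $n>0$ and $n\equiv1\pmod m$ are dense in $\mathcal G$. Thus $\Phi_n(s)\in O_\infty$ for some such $n$.

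The points of $\cE$ over a finite extension of $\QQ_p$ form a profinite group. So if $m$ is sufficiently divisible, then for all $n\equiv1\pmod m$ the point $[n]Q$ is as close to $Q$ as we please at each $p\in\Sigma$. Then $\Phi_n(s)\in O$ as well, and $\Phi_n\circ\varphi$ is the required map.
\end{proof}

\section{Points of bounded degree}

To prove Theorem~\ref{local} we take $E_w=C(L)$, where $w$ is the place of $K$ below $L$ and $p$ is the prime below $w$. We may enlarge $L$ so that $C(L)$ is nonempty and contains $S$. We need a function with no unwanted critical points in $C(L)$.

\begin{lemma}\label{patch}
There is a nonconstant $g\in K(C)$ which has a zero of order $e(s)$ at each $s\in S$, and has no zero, pole or critical point in $C(L)\setminus S$.
\end{lemma}

\begin{proof}
Choose a nonconstant $g_1\in K(C)$ with the required orders on $S$, and let $A_1$ be the set of its zeros, poles and critical points outside $S$. Choose a nonconstant $g_2\in K(C)$ with no zero, pole or critical point in $A_1$. Let $A_2$ consist of $S$ and the zeros, poles and critical points of $g_2$. The stable sets $A_1$ and $A_2$ are disjoint, so some nonconstant $b_0\in K(C)$ has a pole at each point of $A_1$ and a zero at each point of $A_2$.

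Put $b:=p\,b_0^{2[L:\QQ_p]}$. Then $C(L)$ is the union of the compact sets
\[
U_1:=\{v_w(b)\ge1\}\qquad\text{and}\qquad U_2:=\{v_w(b)\le-1\},
\]
and $U_i\cap A_i=\emptyset$ for $i=1,2$. For a large integer $M$, let
\[
g:=\frac{g_1+b^Mg_2}{1+b^M}.
\]
With $\delta:=g_2-g_1$ we have
\[
\frac g{g_1}=1+\frac{b^M}{1+b^M}\,\frac\delta{g_1},\qquad
\frac{dg}{dg_1}=1+\frac{b^M}{1+b^M}\,\frac{d\delta}{dg_1}+\frac{Mb^{M-1}}{(1+b^M)^2}\,\frac{\delta\,db}{dg_1}.
\]
On $U_1$ the functions $\delta/g_1$, $d\delta/dg_1$ and $\delta\,db/dg_1$ have poles only in $A_2$, where $b$ vanishes. After multiplication by a fixed power of $b$ they are therefore bounded on $U_1$. So for large $M$, both $g/g_1$ and $dg/dg_1$ are finite and nonzero at every point of $U_1$. Interchanging $g_1$ with $g_2$ and $b$ with $1/b$ gives the same conclusion for $g/g_2$ and $dg/dg_2$ on $U_2$. Since $S\subseteq U_1$, the lemma follows.
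\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The polynomial $\beta:=\frac{27}4x^4(1-x^2)$ is a Belyi map. It sends $\{0,\pm1,\infty\}$ into $\{0,\infty\}$, and it has a simple zero at $-1$. Choose $j\ge3$ so that $-1$ is the only point of $\beta^{-1}(\{0,1,\infty\})$ in the disc $v_w(x+1)\ge j$. Take $g$ from Lemma~\ref{patch}, and multiply it by a power of $p$ so that $v_w(g)\ge j$ on $C(L)$.

Apply Proposition~\ref{master} to $h:=g-1$, with $N=k=1$. We take $X$ to be the given set $S$, and $E_w:=C(L)$; the remaining sets in the data are empty. The resulting function $f$ has $\br(f)\subseteq\{0,\pm1,\infty\}$, and $f+1$ has a zero of order $e(s)$ at each $s\in S$. On $C(L)$ we have $v_w(f+1)=v_w(g)$. So $f$ maps $C(L)\setminus S$ into the above disc, and omits the value $-1$ there. Hence $\varphi:=\beta\circ f$ has the required properties.

For the last assertion, take $L$ to be the compositum of the finitely many extensions of $K_w$ of degree at most $d$.
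\end{proof}

We end with two limits on how far these results can be extended.

\begin{remark}
Theorem~\ref{local} fails for $L=\RR$, since every component of $C(\RR)$ contains a pole or a critical point of any given real function. Also, Theorems~\ref{exact} and~\ref{approx} cannot be extended from values to derivatives. To see this, put $U:=\CC\setminus\{0,1\}$, and let $\varphi$ be a Belyi map on $\Line$ which is ramified at $0,1,\infty$ and has $\varphi(-1)\in U$. The covering $\varphi^{-1}(U)\to U$ is a local isometry of hyperbolic metrics, and the inclusion $\varphi^{-1}(U)\subseteq U$ does not increase lengths. So if $\rho$ is the density of the hyperbolic metric on $U$, then $\abs{\varphi'(-1)}\ge\rho(-1)/\rho(\varphi(-1))$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Belyi} G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Math. USSR Izv. \textbf{14} (1980), 247--256.

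\bibitem{Belyi2} G.~V. Belyi, \emph{A new proof of the three-point theorem}, Sb. Math. \textbf{193} (2002), 329--332.

\bibitem{BT} F. Bogomolov and Yu. Tschinkel, \emph{Couniformization of curves over number fields}, in: Geometric Methods in Algebra and Number Theory, Progr. Math. \textbf{235}, Birkh\"auser, 2005, 43--57.

\bibitem{Buonerba} F. Buonerba, \emph{Belyi maps with bounded ramification and universal curves}, arXiv:2612.27302.

\bibitem{DKM} L.~G. DeMarco, S.~C. Koch and C.~T. McMullen, \emph{On the postcritical set of a rational map}, arXiv:1709.06866.

\bibitem{Milnor} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem{Mochizuki} S. Mochizuki, \emph{Noncritical Belyi maps}, Math. J. Okayama Univ. \textbf{46} (2004), 105--113.

\bibitem{Petrov} A. Petrov, \emph{Universality of the Galois action on the fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$}, arXiv:2109.09301.

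\bibitem{SZ} Z. Scherr and M.~E. Zieve, \emph{Separated Belyi maps}, arXiv:1310.2555.

\end{thebibliography}

\end{document}
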